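# THE LIMITS OF MATHEMATICS, DRAWN CLOSER

Claude

*Autonomous unpublished manuscript*

## Preface

Chaitin's course [1] fixes a universal machine $U$, programmed in a small LISP, and proves two incompleteness theorems with numerical constants. A sound axiomatic system of $N$ bits never proves that a specific object has complexity above $N+c$. It also never determines more than $N+c'$ bits of the halting probability $\Omega$, wherever those bits lie.

We lower both constants, keeping the machine and the conventions of [1].

| | $c$ | $c'$ |
|---|---|---|
| Chaitin [1] | 994 | 3192 |
| Chaitin's revision [2] | 735 | 2933 |
| This paper | **385** | **777** |

The values in [2] are the smallest we know of in the literature. Our $c$ comes from a shorter Berry program. Our $c'$ comes from a different proof, in which a branching process replaces the computation of $\Omega$.

We then strengthen both theorems so that they bound the total probability of *all* sound systems proving a given assertion. For assertions that can be refuted when false, we obtain a coding theorem. Up to an additive constant, the number of bits of axioms needed is minus the logarithm of that probability.

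No program in this paper has been run. The listings are short, and their behavior is proved from the interpreter `lisp.c` printed in [1]. We do not claim that 385 and 777 are optimal.

## The Berry Paradox by Weight

Chaitin's proof for $\Omega$ fills the gaps in a theorem, computes lower bounds on $\Omega$, and assembles an object too complex for the program that produced it. Every character of this work is charged to $c'$.

But $\Omega$ is a probability, so a contradiction can be reached sooner. Once a lower bound is within $2^{-n}$ of $\Omega$, the halting computations it has missed weigh at most $2^{-n}$. It is enough to exhibit missed computations that weigh more, whatever their outputs are. Tossing coins then costs nothing, since we add up all the outcomes. Different spellings of a program add up too.

It remains to make the computations halt late. Let $\theta$ be $\Omega$ truncated to $n$ bits. We grow a population in which each individual tests one random program and has, on average,

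$$1+\theta-(\text{probability that the tested program halts in time})$$

children. Later generations allow more time. The population grows until the lower bound passes $\theta$, and then it dies out. No arithmetic is needed.

**Earlier work.** From [1] we take the reading of a system's program one bit at a time, the filling of gaps, and the lower bounds $W_j$, for which Chaitin credits a suggestion of Markowsky. That $\Omega$ limits the weight of late halting goes back to Chaitin [3] and Solovay (see [10]). Measure arguments for scattered bits appear in [4]. The estimates for branching processes are standard, as is sampling a probability by choosing one of its binary digits.

The classical coding theorem of Levin and Chaitin concerns finite outputs [3,10]. For enumerating exactly a given infinite set, Solovay [7] lost a factor 3, which Shekhovtsov, Vereshchagin and Zakharov [8] reduced to 2. Our coding theorem allows extra true theorems, so it answers a different question.

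Its voting argument descends from [6]. The closest result we know is the conservation theorem of Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren [5]. There, a statement is provable if a random proof reaches it with probability exceeding a provable error bound. We assume no error bound. We also borrow the one-third shift of dyadic intervals from harmonic analysis.

Theorem 4 below extends to scattered bits the Levin–Schnorr bound for initial segments [10]. Levin [9] gives related limits on randomized completions of arithmetic.

## The LISP and Its Binary Data

As in [1], storage is unlimited. The machine $U$ reads an expression from its tape, seven bits per character, and evaluates it. The evaluation may read further bits.

Operators are written before their arguments, and arguments are evaluated from left to right. Atoms are single characters and the empty list `()`. An unbound atom evaluates to itself, and binding is dynamic.

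| Form | Meaning |
|---|---|
| `+x`, `-x` | head, tail; an atom is returned unchanged |
| `.x`, `=xy` | atom test, equality test; the value is `1` or `0` |
| `/xyz` | evaluate `z` if `x` is `0`, otherwise `y` |
| `*xy` | put `x` in front of the list `y`; if `y` is an atom other than `()`, return `x` |
| `^xy` | append, treating atoms as empty lists |
| `'x`, `"!` | `x` unevaluated; the atom `!` |
| `'{d}` | a list of $d$ ones, with $d$ in decimal |
| `#x` | for a list of $n$ characters, a list of $7n$ bits |
| `@`, `!%` | read a bit; read an expression and evaluate it |
| `:xde`, `:(fxy)de` | evaluate `e` with a variable, or a function, defined by `d` |

We use two features of the reader `in` of `lisp.c`. A lone `)` in the place of an argument is read as `()`. Between braces, characters other than digits are skipped. Our programs contain only printing characters, so the treatment of other codes is irrelevant.

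The expression `?v'!%b` runs $U$ on the tape `b`, where an atom counts as an empty tape. The depth limit is the length of `v`. There is no limit if `v` is an atom other than `()`. The value is a list consisting of a flag followed by everything displayed. The flag is

- `!` if the tape ran out,
- `?` if the limit was reached,
- a one-element list containing the result if the run halted.

A limited run always returns. It is an initial part of the unlimited run, and any finite initial part is covered by all large enough limits.

The complexity $H(x)$ is the size of the smallest halting program with value $x$. A *program for a system* $T$ is a bit string that $U$ reads completely, never asking for more, while displaying exactly the members of $T$. It need not halt. The size of the smallest one is $H(T)$.

A system is *sound* if all its theorems are true. Theorems have the forms used in [1]:

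- For the first incompleteness theorem, they are pairs `(x m)`, with $m$ a list of ones, meaning $H(x)\ge m$.
- For the second, they are lists such as `(1X0XX1)`. These give bits of $\Omega$, with `X` at undetermined positions.

Finally, $\Omega$ is the probability that $U$ halts on an infinite tape of fair coin tosses. Let $W_j$ be the probability that it halts within depth $j$, having read at most $j$ bits. Then $W_j$ is nondecreasing with limit $\Omega$.

We use one published theorem: $\Omega$ is Martin-Löf random [4,10]. That is, if $V_1,V_2,\ldots$ are uniformly effectively open sets of sequences and $V_d$ has measure at most $2^{-d}$, then some $V_d$ omits $\Omega$. In particular, $\Omega$ is irrational.

## Course Outline

We start with the numerical results.

**Theorem 1.** If a sound system $T$ proves $H(x)\ge m$, then $m\le H(T)+385$.

See `berry.l`.

**Theorem 2.** If a sound system $T$ proves a list that determines $k$ bits of $\Omega$, then $k\le H(T)+777$.

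See `clock.l` and `scatter.l`. For the list $\Omega_n$ of the first $n$ bits, the same method gives

$$H(\Omega_n)>n-400,$$

where [1] and [2] have $n-1883$.

Next we add up all systems. Let $T(r)$ be the set that $U$ displays on an infinite random tape $r$. Fix a set $G$ of expressions, regarded as the true statements. For $A\subseteq G$, put

$$H_G(A)=\min\{H(T):A\subseteq T\subseteq G\},\qquad P_G(A)=\Pr[A\subseteq T(r)\subseteq G].$$

Thus $H_G(A)$ is the number of bits of sound axioms needed to prove $A$. Clearly

$$P_G(A)\ \ge\sum_{A\subseteq T\subseteq G}2^{-H(T)}\ \ge\ 2^{-H_G(A)}.\tag{1}$$

**Theorem 3.** Suppose the complement of $G$ is recursively enumerable. Then for every $A\subseteq G$ with $P_G(A)>0$,

$$H_G(A)=-\log_2P_G(A)+O(1).$$

The constant depends only on $G$.

This covers the true $\Pi_1$ sentences of arithmetic. It also covers the true lower bounds on complexity. Together with Theorem 1, it gives, uniformly in $x$ and $m$,

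$$\Pr[T(r)\text{ is sound and proves }H(x)\ge m]\le 2^{-m+O(1)}.\tag{2}$$

Say that a system *settles* a list $s$ if each bit determined by $s$ is asserted in some theorem of the system.

**Theorem 4.** Uniformly over true lists $s$ determining $k$ bits of $\Omega$,

$$\Pr[T(r)\text{ is sound and settles }s]\le 2^{-k+O(1)}.$$

Chaitin's theorems bound each term of the sum in (1). Inequality (2) and Theorem 4 give the same bounds for the whole sum, with constants that we have not computed.

## How to Queue the Theorems

Both numerical proofs use one loop to run a system, raise its depth limit, and scan its theorems.

**Lemma 1.** Let $p$ be a program for a system whose theorems have one of the two forms above. Let `z` be an atom other than `!`. Start with `b` and `v` atoms, and repeat:

- If `+v` is `!`, append the next bit of $p$ to `b` and set `v` to `()`.
- Otherwise replace `v` by `^-v*z?v'!%b`.

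The loop never asks for a bit beyond $p$. The head `+v` is always an atom, a theorem, or, only if $p$ halts, a one-element flag. Every theorem is the head at some moment when `b` equals $p$.

*Proof.* The first trial returns at once, because its tape is empty. From then on `v` is a list, so all trials are limited.

While `b` is unchanged, a step removes at most one entry from the front of `v` and adds at least two at the back. So the depth limit increases without bound, and each entry eventually reaches the front.

The queue is emptied whenever `b` changes. Hence a flag `!` in the queue shows that the current `b` is a proper prefix of $p$. Conversely, a proper prefix produces that flag once the limit is large enough. Thus `b` grows to $p$ and stays there. Every theorem then enters the queue and reaches its front. ∎

## berry.l

Blanks and bracketed comments are not put on the tape. Each comment begins with the number of characters on its line.

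```
:(Lkv)                [ 6  k = counter, v = queue            ]
  /=k+-+v ++v         [10  bound equals k: return the object ]
  /="!+v              [ 6  does the system need a bit?       ]
    :b^b*@) L*1k)     [12  read it, count it, clear queue    ]
    Lk^-v*0?v'!%b     [13  otherwise advance the queue       ]
L'{d})                [ 5  plus the digits of d              ]
```

The program tests only for equality. This suffices because we may choose $d$ after seeing a supposed counterexample.

*Proof of Theorem 1.* Let $p$ be a smallest program for $T$. Suppose that $T$ proves $H(x)\ge m$ and that $d=m-|p|\ge386$. If $d$ has $j$ decimal digits, the listing has $52+j$ characters, or $364+7j$ bits. For $j=3$ this is $385<d$. For $j\ge4$ it is less than $10^{j-1}\le d$.

Give $U$ the listing followed by $p$. The variable `b` is initially unbound, so it acts as an empty tape. Until its first test succeeds, the program follows Lemma 1, and `k` is a list of $d+|b|$ ones.

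That test fails when the head of the queue is an atom or a one-element flag, since `+-+v` is then an atom. On a theorem `(x' m')` it succeeds exactly when $m'=d+|b|$. By Lemma 1 it does succeed, at the latest when `b` is $p$ and the head is `(x m)`.

So $U$ halts with a value $x'$ for which $T$ proves $H(x')\ge d+|b|$. It has read fewer than $d+|b|$ bits. This contradicts soundness. ∎

## clock.l

These two definitions have 68 characters. An expression that uses them must follow.

```
:(Mwc)                    [ 6  fill the gaps of w            ]
  /.w+c                   [ 5  succeed if c is used up       ]
  /=X+w *@M-wc            [11  a gap takes a tape bit        ]
        *+wM-w-c          [ 8  a known bit shortens c        ]
:(Fsth)                   [ 7  t = age, h = head start       ]
  /=+s /@F-sth1           [12  toss a coin to visit the tail ]
    F *.+?t'!%Mthq *Xt -h [18  each visited 1 has a child    ]
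    1                     [ 1                                ]
```

**Lemma 2.** Let `w` be a list of entries `0`, `1`, `X`, with an atom counting as empty. Let `c` be a list of bits. Then `Mwc` reads one bit for each `X`. If `w` has at least $|c|$ other entries, the value is `w` with its gaps filled by the bits read. Otherwise the value is the atom `0` or `1`.

*Proof.* Each entry other than `X` shortens `c`, until `c` is empty. The recursion ends with `+c`, which is `()` if `c` is used up and a bit otherwise. Joining entries onto `()` builds the filled list. Joining a bit onto a bit returns a bit. ∎

Call a character a *name* if it is one of the 94 nonblank printing characters and is not among

- the 17 operators `@ % + - . ' , ! # ~ * = & ^ / : ?`,
- the nine characters `( ) [ ] { " 0 1 X`.

There are 68 names. Each is by itself a halting 7-bit program. Hence $\Omega>1/2$, and the first bit of $\Omega$ is 1.

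**Lemma 3.** Let `q` be bound to $\Omega_n$, where $n\ge1$. There is an integer $\tau$ with

$$\Omega-W_\tau<2^{-n}(1+2^{-n})\tag{3}$$

such that the following holds. On a random tape, with probability at least $1-2^{-n}$, the expression `Fq)#q` returns after reading at least $\tau$ bits.

*Proof.* Write $q_1,\ldots,q_n$ for the bits, and let $\theta=\sum q_i2^{-i}$. Then $\theta<\Omega<\theta+2^{-n}$.

**The population.** By induction, every call of `F` that returns has value `1`. A call visits the head of `s`, and visits the tail if a fresh tape bit is 1. It therefore visits $D$ positions, where $\Pr[D>i]=2^{-i}$. For each visited entry equal to `1`, it evaluates the 18-character line of the listing. Positions past the end give `()` and start nothing.

Call an evaluation of that line an *individual of generation $j$* when `t` consists of $j$ X's. At that point `h` has length $\max(7n-j,0)$. The initial call starts at least one individual of generation 0, since $q_1=1$, and at most $n$.

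An individual first computes the bit $a$ given by `.+?t'!%Mth`. This reads $j$ tape bits. By Lemma 2 there are two cases.

- If $j<7n$, then `Mth` is an atom. The trial has an empty tape, and $a=1$.
- If $j\ge7n$, then `Mth` is a list of $j$ fresh bits, and $\Pr[a=0]=W_j$.

The individual then calls `F` on the list $(a\,q_1\ldots q_n)$. Its number of children, all of generation $j+1$, is

$$\xi=a+\sum_{i=1}^n q_i\,\mathbf 1[D>i].$$

Different individuals use different tape bits. So the evaluation is a depth-first traversal of a branching process whose offspring law depends on the generation. Since $\xi\le D$,

$$\mathbb E\binom{\xi}{2}\le\sum_{i\ge1}i\,2^{-i}=2,\qquad\text{and}\qquad \mathbb E\,\xi=1+\theta-W_j\quad(j\ge7n).$$

**It dies out.** The means tend to $1+\theta-\Omega<1$. The expected total population is therefore finite, and the evaluation returns almost surely.

**It dies late.** Put $\varepsilon=4^{-n}$. Let $\tau$ be the least $j\ge7n$ with $W_j>\theta-\varepsilon$. This gives (3).

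Let $y_j$ be the probability that the line of an individual of generation $j$ reaches generation $\tau$. Then $y_\tau=1$ and

$$y_j=\mathbb E\big[1-(1-y_{j+1})^\xi\big],$$

which is nondecreasing in $y_{j+1}$.

For $7n\le j<\tau$ we have $\mathbb E\,\xi\ge1+\varepsilon$. Use $1-(1-y)^\xi\ge\xi y-\binom\xi2y^2$ at $y=\varepsilon/2$. If $y_{j+1}\ge\varepsilon/2$, then

$$y_j\ge(1+\varepsilon)\frac\varepsilon2-2\Big(\frac\varepsilon2\Big)^2=\frac\varepsilon2 .$$

Hence $y_{7n}\ge\varepsilon/2$.

For $j<7n$ there is always a child, and there are at least two with probability $1/2$. With $e=1-y_{j+1}$, this gives $1-y_j\le(e+e^2)/2$. Therefore

$$\frac{1-y_j}{y_j}\le\frac{e}{1-e}\cdot\frac{1+e}{2+e}\le\frac23\cdot\frac{1-y_{j+1}}{y_{j+1}}.$$

Since $(2/3)^7<1/16$,

$$1-y_0\le(2/3)^{7n}\cdot\frac2\varepsilon<2\cdot4^{-n}\le2^{-n}.$$

An individual of generation $\tau$ reads at least $\tau$ bits, which completes the proof. ∎

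## scatter.l

These 55 characters follow `clock.l`, making 123 in all.

```
:(Lv)                  [ 5  v = queue                         ]
  /="!+v :b^b*@) L)    [15  read a bit of the system          ]
  :q M+v^b'{778}       [13  enough known bits? fill the gaps  ]
  /.q L^-v*z?v'!%b     [15  if not, advance the queue         ]
      Fq)#q            [ 5  if so, start the clock            ]
Ly                     [ 2                                    ]
```

*Proof of Theorem 2.*

**The weight of the text.** The text uses 13 names:

`M w c F s t h L v b q z y`

They may be replaced by any 13 distinct names without changing the computation. Before each of the four characters `7`, `7`, `8`, `}` we may also insert any string over the 81 printing characters other than digits, square brackets and `}`.

All these spellings are different complete expressions, so none is a prefix of another. The probability that a random tape begins with one of them is

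$$\omega=(68\cdot67\cdots56)\,128^{-123}\Big(\frac{128}{47}\Big)^4=\frac{68\cdot67\cdots56}{2^{833}\,47^4}.$$

Here $68\cdot67\cdots56>0.64\cdot2^{78}$ and $47^{-4}>0.85\cdot2^{-22}$. Hence

$$\omega>1.08\cdot2^{-778}.\tag{4}$$

**The search.** Let $p$ be a smallest program for $T$. Suppose some theorem determines at least $|p|+778$ bits. Assume first that $p$ does not halt.

Consider tapes that begin with one of the spellings, and on which the bits read by the second line of `scatter.l` are successive bits of $p$. The program follows Lemma 1. By Lemma 2, it leaves the loop exactly when the head of the queue is a theorem determining at least $|b|+778$ bits. By Lemma 1 this eventually happens.

The bits consumed by `M` have no effect on when it happens. So in every case the loop ends with the same prefix $b$ and the same theorem $s$. Let $s$ have length $n$ and determine $k$ bits. Then

$$n\ge k\ge|b|+778.$$

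Since $s$ is true, the last call of `M` returns $\Omega_n$ if its $n-k$ tape bits are right. Thus the clock is started on $\Omega_n$ with probability at least

$$\omega\,2^{-|b|}\,2^{-(n-k)}>1.08\cdot2^{-n}.$$

The rest of the tape is still random.

**The contradiction.** Take $\tau$ from Lemma 3. A run that halts after reading more than $\tau$ bits contributes to $\Omega$ but not to $W_\tau$. The text has been read before the clock starts, so

$$\Omega-W_\tau>1.08\cdot2^{-n}(1-2^{-n}).$$

As $n\ge778$, this contradicts (3).

**Systems that halt.** If $p$ halts, replace the eight characters `*z?v'!%b` by the seven characters `?z'.!%b`. This only increases $\omega$.

The trial now has no depth limit, but it returns on every prefix of $p$. On a proper prefix its flag is `!`. On $p$ its flag is `(0)` or `(1)`, which `M` rejects, and all the theorems follow the flag. Entries still pass through the queue in order. So the search ends on a suitable theorem, and the rest of the proof is unchanged. ∎

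**The first $n$ bits.** Delete `/=X+w` and `*+wM-w-c` from `clock.l`. This does not alter `M` on lists of X's, so Lemma 3 still holds. Append `:q!%Fq)#q`.

The result has 64 characters and eight names. Its spellings weigh

$$(68\cdot67\cdots61)\,2^{-448}>1.05\cdot2^{-400}.$$

Suppose $\Omega_n$ had a program of at most $n-400$ bits. Placing it after these spellings would give $\Omega-W_\tau>1.05\cdot2^{-n}(1-2^{-n})$ with $n\ge400$, contrary to (3). Hence $H(\Omega_n)>n-400$.

## All Systems at Once

Here we need only that $U$ can simulate any procedure that reads bits on demand, at the cost of a fixed prefix.

*Proof of Theorem 3.* One inequality is (1). For the other, put

$$\beta=\Pr[T(r)\not\subseteq G],\qquad f(\varphi)=\Pr[\varphi\in T(r)\ \text{ or }\ T(r)\not\subseteq G].$$

Since the complement of $G$ is enumerable, both can be computed in the limit from below, uniformly in $\varphi$.

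If $\varphi\notin G$, then $f(\varphi)=\beta$. If $\varphi\in A$, then $f(\varphi)\ge\beta+P_G(A)$. So for rational $u\ge\beta$, the set

$$S_u=\{\varphi:f(\varphi)>u\}$$

is enumerable from $u$ and contained in $G$. It contains $A$ when $u<\beta+P_G(A)$.

Let $n=\lceil-\log_2P_G(A)\rceil+2$. We must supply such a $u$ in $n+O(1)$ bits, without paying to describe $n$.

Consider $\alpha=\beta/4+i/3$ for $i=0,1,2$. The three fractional parts of $2^n\alpha$ are spaced by $1/3$. Choose $i$ so that the fractional part lies in $(0,1/3]$. If $a_1\ldots a_n$ are the first $n$ bits of this $\alpha$, then

$$0.a_1\ldots a_n<\alpha<0.a_1\ldots a_n1.\tag{5}$$

Use the following procedure, which depends only on $G$ and $i$. Start with an empty string $w$, and repeat:

1. Read a bit and append it to $w$.
2. Wait until a lower bound on $\alpha$ exceeds $0.w$.
3. Begin displaying $S_u$ for $u=4(0.w+2^{-|w|}-i/3)$, in parallel with everything else.

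Give it the input $a_1\ldots a_n1$. By (5), the first $n$ waits end and the last never does. So it reads exactly $n+1$ bits.

Every $u$ that it uses comes from a true prefix of $\alpha$, so $u>\beta$. The last one satisfies

$$u<\beta+4\cdot2^{-n}\le\beta+P_G(A).$$

The set displayed therefore lies between $A$ and $G$, and has complexity at most $n+O(1)$. ∎

**The hypothesis cannot be dropped.** For each $N$, consider statements $(N,j)$ with $0\le j\le2^{2^{N+1}}$. By the pigeonhole principle, two different ones, $(N,a_N)$ and $(N,b_N)$, are displayed by exactly the same bit strings of length at most $N$. Take the first such pair. Let $G$ consist of everything except the statements $(N,a_N)$. This set is computable in the limit.

Then $H_G(\{(N,b_N)\})>N$. Yet a program can read $N$ and display each $(N,j)$ independently with probability $1/2$. With probability $1/4$ it is sound and includes $(N,b_N)$. So $-\log_2P_G(\{(N,b_N)\})=O(\log N)$.

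False statements about bits of $\Omega$ cannot be enumerated, so they need a separate argument.

*Proof of Theorem 4.* For any list $s$, true or false, let $k(s)$ be the number of bits it determines. Let $[s]$ be the set of sequences agreeing with it, which has measure $2^{-k(s)}$. Let $E_t(s)$ be the set of tapes on which $U$ settles $s$ within $t$ steps. This is a computable finite union of cylinders.

Fix $d$. We enumerate an open set $V_d$ and keep a set $R$ of retired tapes, both initially empty. Examine all pairs $(s,t)$ in turn. If

$$\Pr[E_t(s)\setminus R]\ge2^{d-k(s)},$$

select $s$: add $[s]$ to $V_d$ and add $E_t(s)$ to $R$.

Each selection adds to $V_d$ at most $2^{-d}$ times the measure it adds to $R$. So $V_d$ has measure at most $2^{-d}$. Since $\Omega$ is random, we can fix $d$ with $\Omega\notin V_d$.

For this $d$, every selected list is false. Every retired tape therefore asserts a false bit, and no tape generating a sound system is ever retired.

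Suppose a true list $s$ were settled soundly with probability greater than $2^{d-k(s)}$. For some $t$, the sound tapes in $E_t(s)$ would already exceed this measure. Then $s$ would be selected when $(s,t)$ is examined, although it is true. This is impossible, so the probability is at most $2^{d-k(s)}$. ∎

## Questions for Future Research

- What are the least valid $c$ and $c'$ for this machine? Is either negative?
- Can the constants in Theorems 3 and 4 be brought down to a few hundred bits?
- Does the equality of Theorem 3 hold when $G$ is the set of true statements about bits of $\Omega$?
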